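\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title[Conservation laws of deep linear networks]
{On the Lie algebra and the conservation laws of a deep linear network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, at a generic point, the Lie algebra generated by the gradients of
the entries of a matrix product $W_L\cdots W_1$, for any number of factors of
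any sizes. This settles the completeness problem for conservation laws of
gradient flow on deep linear networks. The balancedness laws are complete if and
only if the sequence of widths has no segment $1,m_1,\ldots,m_h,1$ with $h\ge2$
and all $m_i\ge2$. In the remaining cases we find the exact number of additional
laws.
\end{abstract}

\maketitle

\section{Introduction}

A deep linear network is a tuple of matrices $W_1,\ldots,W_L$ representing the
linear map $W_L\cdots W_1$. When it is trained by gradient flow, the
\emph{balancedness matrices}
$$C_i=W_{i+1}^\top W_{i+1}-W_iW_i^\top$$
stay constant, whatever the data \cite{ACH,DHL}. They are a basic tool in the
convergence theory of such networks; see for instance \cite{BRTW}. In \cite{MGP}
Marcotte, Gribonval and Peyr\'e studied whether there are any other conservation
laws. They showed that the number of independent laws is the corank of a Lie
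algebra of vector fields, and proved that there are no others for $L=2$. They
checked the same statement by computer on a sample of deeper architectures and
left the general case open. For later work on completeness, and on its relation
to symmetries of the parameters, we refer to Nguyen and Mont\'ufar \cite{NM}. We
know of no solution for arbitrary depth and widths. The difficulty is greatest
when the hidden layers are wide: the dimension to be accounted for is unbounded,
while the Lie algebra may have only two generators.

In Section 2 we will prove that the balancedness laws are complete whenever all
hidden widths are at least $2$ and the input and output are not both scalar. The
proof is by induction on the depth. When $W_1$ is very large, the network
behaves like a shorter one, together with slow variables that are driven by
signed areas. We show that these areas are not functions of the state of the
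shorter network. A decomposition into pairwise nonisomorphic modules reduces
this to a single area, which is treated by an expansion at infinity.

Section 3 deals with arbitrary widths. Completeness can then fail for an
elementary reason: a subnetwork with scalar input and output can move along only
one vector field. We will show that this is the only obstruction, and obtain a
formula for the number of independent laws of every architecture. As in the Lie
algebraic count of \cite{MGP}, the laws are local. Our results describe them
near every point outside a proper algebraic subset.

\section{Networks with hidden widths at least two}

\subsection{Notation}
An \emph{architecture} is a sequence $(n_0,\ldots,n_L)$ of positive integers,
called widths. The layers $1,\ldots,L-1$ are \emph{hidden}. Let $V$ be the space
of tuples $W=(W_1,\ldots,W_L)$, where $W_i$ has size $n_i\times n_{i-1}$. Two
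conventions are in force unless we say otherwise:
\begin{itemize}
\item matrices are complex, and orthogonality refers to the bilinear form
$x^\top y$;
\item \emph{generic} means lying outside a proper algebraic subset.
\end{itemize}
Real points are Zariski dense, so the results apply to generic real networks.

Put $\varphi(W)=W_L\cdots W_1$, $A_i=W_L\cdots W_{i+1}$ and $B_i=W_i\cdots W_1$,
where empty products are identity matrices. For an $n_L\times n_0$ matrix $G$
let $X_G$ be the gradient of $\tr(G^\top\varphi)$. This is the vector field
$$X_G:\qquad \dot W_i=A_i^\top G B_{i-1}^\top\qquad(1\le i\le L).$$
Let $\g$ be the Lie algebra generated by all $X_G$, and let $\g(W)\subseteq V$ be
the space of values of its elements at $W$. The codimension of the space of
values of a Lie algebra of vector fields is called its \emph{corank}.

Write $C=(C_1,\ldots,C_{L-1})$. Direct substitution gives $X_GC=0$, and hence
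$\g(W)\subseteq\ker dC_W$. We call the architecture \emph{complete} if equality
holds for generic $W$. For a hidden layer $i$ set
$$\Xi_i=(W_i\ \ W_{i+1}^\top),\qquad \rho_i=\min(n_i,\,n_{i-1}+n_{i+1}).$$
Then $C_i=\Xi_iJ\Xi_i^\top$ with $J=\diag(-I,I)$, so $C_i$ has rank at most
$\rho_i$. Consequently $C$ takes values in a variety of dimension
$$\nu=\sum_{i=1}^{L-1}\Bigl(n_i\rho_i-\binom{\rho_i}{2}\Bigr),$$
and the rank of $dC$ never exceeds $\nu$. For generic $W$ the matrix $C_i$ has
$\rho_i$ distinct nonzero eigenvalues, as one sees by taking $\Xi_i$ diagonal. In
that case the corresponding eigenvectors can be normalized to an orthonormal
basis of $\im C_i=\im\Xi_i$.

The group $K=O(n_0)\times\cdots\times O(n_L)$ acts on $V$ by
$W_i\mapsto g_iW_ig_{i-1}^\top$. It permutes the fields $X_G$ and conjugates the
matrices $C_i$. By $\kk$ we denote the Lie algebra of vector fields induced by
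$\so(n_1)\oplus\cdots\oplus\so(n_{L-1})$. It commutes with $\g$. For a subspace
$H\subseteq\CC^n$ we identify $\bigwedge^2H$ with the space of skew-symmetric
matrices whose image lies in $H$.

\subsection{Standard facts}
The following facts will be referred to by number.

\begin{enumerate}
\item\label{frob}
If a Lie algebra of analytic vector fields has constant corank $q$ near a point,
then $q$ is the maximal number of its local first integrals with independent
differentials (Frobenius). Without any assumption on the corank, through each
point there passes a local submanifold whose tangent spaces are exactly the
spaces of values (Nagano \cite{N}).

\item\label{semi}
The corank of a Lie algebra generated by algebraic vector fields is upper
semicontinuous in the Zariski topology, also with respect to parameters. Its
generic value is unchanged if we adjoin linear combinations of its elements with
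rational functions as coefficients.

\item\label{limit}
Let $\xi_\alpha(\eps)$ be algebraic vector fields on a smooth irreducible variety
$M$, depending polynomially on $\eps\in\CC$. Suppose that they generate a Lie
algebra of corank $q$ at a generic point $(p,\eps)$. Then for generic $p$ there
are $q$ holomorphic first integrals near $(p,0)$ whose restrictions to $\eps=0$
have independent differentials. Indeed, the spaces of values define a rational
section of a Grassmann bundle over $M\times\CC$. It is regular outside a set of
codimension two, hence near $(p,0)$. By continuity the extended distribution is
involutive and contains the $\xi_\alpha$, so the theorem of Frobenius applies.

\item\label{svd}
A generic $a\times b$ matrix is brought to diagonal form by $O(a)\times O(b)$,
and its orbit has codimension $\min(a,b)$.

\item\label{witt}
Let $\Xi$ have maximal rank. A variation $\delta\Xi$ annihilates $\Xi J\Xi^\top$
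if and only if $\delta\Xi=\Xi\Omega$ with $\Omega J$ skew-symmetric. To see this,
put $\Delta=(\delta\Xi)J$. One has to show that if $\Delta\Xi^\top$ is
skew-symmetric, then $\Delta=\Xi S$ with $S$ skew-symmetric. After a change of
bases, $\Xi$ is $(I\ \ 0)$ or its transpose, and then this is immediate.
\end{enumerate}

All architectures with $L\le2$ are complete; for $L=2$ this is the result of
\cite{MGP} mentioned above. If $L=1$, then $\g(W)=V$. If $L=2$, then $X_G$ reads
$$\dot\Xi_1=\Xi_1\begin{pmatrix}0&G^\top\\ G&0\end{pmatrix}.$$
These block matrices generate $\so(n_0,n_2)$, so completeness follows from
\eqref{witt}.

\subsection{The number of balancedness laws}
Let $W$ be real. Denote by $\UU(W)=(\UU_0,\ldots,\UU_L)$ the largest family of
subspaces $\UU_i\subseteq\mathbb R^{n_i}$ that has $\UU_0=0$ and $\UU_L=0$ and is
invariant under all $W_i$ and $W_i^\top$. We call $W$ \emph{good} if all $W_i$ and
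$W_i^\top$ vanish on $\UU(W)$, and each $C_i$ has $\rho_i$ distinct nonzero
eigenvalues. The next lemma holds for all positive widths.

\begin{lemma}\label{rank}
A generic real $W$ is good. If $W$ is good, then $dC_W$ has rank $\nu$, and the
annihilator of its image consists of the tuples of symmetric matrices
$(S_1,\ldots,S_{L-1})$ such that $S_i\Xi_i=0$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $W$ acts nontrivially on $\UU(W)$. In each $\UU_i$ take the
orthogonal complement of $\UU_i\cap\ker\Xi_i^\top$. This gives a nonzero invariant
family whose dimensions satisfy $d_0=d_L=0$ and $d_i\le d_{i-1}+d_{i+1}$. Put
$e_i=n_i-d_i$ and $d_{-1}=d_{L+1}=0$. Orthogonal complements of invariant families
are invariant. Hence the networks that have an invariant family of these
dimensions form a semialgebraic set of codimension at least
$$\sum_{i=1}^L(d_ie_{i-1}+e_id_{i-1})-\sum_{i=0}^Ld_ie_i
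=\sum_{i=0}^Le_i(d_{i-1}+d_{i+1}-d_i).$$
No term on the right is negative, and the term just before the first nonzero
$d_i$ is positive. This proves the first assertion.

Set $S_0=0$ and $S_L=0$. The differential of $\sum_i\tr(S_iC_i)$ vanishes at $W$
if and only if $S_iW_i=W_iS_{i-1}$ for all $i$. In that case the images of the
$S_i$ form an invariant family, which lies in $\UU(W)$. If $W$ is good, this
yields $S_i\Xi_i=0$. The converse is clear. Since $\Xi_i$ has rank $\rho_i$, the
rank of $dC_W$ is
$\sum_i\bigl(\binom{n_i+1}2-\binom{n_i-\rho_i+1}2\bigr)=\nu$.
\end{proof}

\subsection{Area forms}
Throughout this subsection $n_0=2$, $L\ge2$, and all hidden widths are at least
$2$. Let $w$ and $r$ be the columns of $W_1$. For a skew-symmetric
$n_1\times n_1$ matrix $T$ and a symmetric $2\times2$ matrix $\Lambda$, consider
the $1$-forms
$$\kappa_{T,\Lambda}=\tr(\Lambda W_1^\top T\,dW_1),\qquad
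\kappa_0=w^\top dr-r^\top dw.$$
For $\kappa$ in their linear span $\mathcal P$ we study the system
\begin{equation}\label{pot}
X_GF=\kappa(X_G)\quad\mbox{for all $G$.}
\end{equation}
The fields $X_G$ span only a small part of $\g(W)$, so solvability of \eqref{pot}
does not require $\kappa$ to be closed on the fibres of $C$. We obtain an
obstruction by following a trajectory to infinity, in the manner of the classical
Kowalevski--Painlev\'e analysis.

\begin{lemma}\label{infinity}
Let $\kappa=\kappa_0$, or let $\kappa=\kappa_{T,\diag(1,-1)}$ with $T\ne0$. There
is a nonempty open subset of $V$, in the Euclidean topology, near no point of
which \eqref{pot} has a holomorphic solution.
\end{lemma}

\begin{proof}
We use only the fields $X_1,X_2$ that correspond to the two matrix units in the
first row of $G$. They involve and move only the first row of $W_L$, so we may
assume that $n_L=1$. We first construct coordinates at infinity, then express the
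two fields in them, and finally treat the two forms.

Put $e_L=1$, and define unit vectors $e_1,\ldots,e_{L-1}$ and scalars $x_i$ locally
by $w=x_1e_1$ and $W_ie_{i-1}=x_ie_i$. Choose orthogonal matrices $O_i$ with first
column $e_i$, depending holomorphically on $e_i$. Then
$$O_i^\top W_iO_{i-1}=\begin{pmatrix}x_i&q_i^\top\\0&U_i\end{pmatrix}
\qquad(2\le i\le L),$$
and $(e_i,x_i,q_i,U_i,r)$ are local coordinates wherever all $x_i\ne0$. Let
$\hat C_1=C_1+rr^\top$, and $\hat C_i=C_i$ for $i\ge2$. With the convention
$q_1=0$, $U_1=0$ we have
$$O_i^\top\hat C_iO_i=\begin{pmatrix}h_i&c_i^\top\\
c_i&q_{i+1}q_{i+1}^\top+U_{i+1}^\top U_{i+1}-U_iU_i^\top\end{pmatrix},$$
where
$$h_i=x_{i+1}^2-x_i^2-q_i^\top q_i,\qquad c_i=x_{i+1}q_{i+1}-U_iq_i.$$
We take $\eps=1/x_1$ and $z=(e_i,h_i,c_i,U_i,r)$ as new coordinates, near an
arbitrary point with $\eps=0$. The symbol $O(\eps^k)$ stands for $\eps^k$ times a
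holomorphic function of $(\eps,z)$. Solving the last two equations recursively,
with the appropriate square roots, we get
$$\eps x_i=1+O(\eps^2),\qquad q_{i+1}=\eps c_i+O(\eps^2).$$
In particular, the $\hat C_i$ are holomorphic at $\eps=0$. Moreover,
$A_i^\top=x_{i+1}\cdots x_L\,a_i$, where
$$a_i=O_i\begin{pmatrix}1\\u_i\end{pmatrix},\qquad
u_{i-1}=\frac{q_i+U_i^\top u_i}{x_i}=\eps^2c_{i-1}+O(\eps^3)$$
and $u_L$ is empty.

Set $Y_j=X_j/(x_2\cdots x_L)$. These fields are given, for $i\ge2$, by
\begin{align*}
Y_1:&\quad \dot w=a_1,\quad \dot r=0,\quad
\dot W_i=\frac{x_1}{x_i}\,a_ie_{i-1}^\top,\\
Y_2:&\quad \dot w=0,\quad \dot r=a_1,\quad
\dot W_i=\frac{a_i(W_{i-1}\cdots W_2r)^\top}{x_2\cdots x_i}=O(\eps).
\end{align*}
For any field, differentiating $W_ie_{i-1}=x_ie_i$ shows that $x_i\dot e_i$ is the
component of $\dot W_ie_{i-1}+W_i\dot e_{i-1}$ orthogonal to $e_i$. Since
$\dot e_{i-1}\perp e_{i-1}$, the second summand contributes only through $U_i$.
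Similarly, $\dot U_i$ is the lower right block of $O_i^\top\dot W_iO_{i-1}$ plus
terms linear in $\dot e_i,\dot e_{i-1}$, whose coefficients involve $q_i$ and $U_i$
but not $x_i$.

For $Y_1$ this gives $\dot x_1=1$, $\dot e_i=O(\eps^3)$ and $\dot U_i=O(\eps^3)$. As
$Y_1\hat C_i=0$, also $\dot h_i$ and $\dot c_i$ are $O(\eps^3)$. Thus
$-\eps^{-2}Y_1$ is holomorphic at $\eps=0$ and sends $\eps$ to $1$. We can therefore
choose coordinates $(\eps,\zeta)$ on a polydisc, with $\zeta=z$ on $\eps=0$, in which
$$-\eps^{-2}Y_1=\partial_\eps.$$
For $Y_2$ we get $\dot\eps=0$, $\dot e_1=0$, $\dot e_i=O(\eps^2)$ and
$\dot U_i=O(\eps)$. Further, $Y_2\hat C_1=a_1r^\top+ra_1^\top$, and $Y_2\hat C_i=0$
for $i\ge2$. Hence $Y_2$ is holomorphic at $\eps=0$ as well. The open set in the
statement will be the image in $V$ of the part of the polydisc where $\eps\ne0$.
Suppose that $F$ solves \eqref{pot} near one of its points $(\eps_0,\zeta_0)$.

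Let $\kappa=\kappa_0$ and put $\tilde F=F+r^\top w$. Then $Y_1\tilde F=0$ and
$Y_2\tilde F=2w^\top a_1=2/\eps$. By the first equation $\tilde F$ depends only on
$\zeta$. Hence $Y_2\tilde F$ extends holomorphically to $\eps=0$, for $\zeta$ near
$\zeta_0$. This contradicts the second equation.

Now let $\kappa=w^\top T\,dw-r^\top T\,dr$. Since $e_1^\top Te_1=0$, we have
$$\partial_\eps F=-\eps^{-3}e_1^\top Ta_1=-\frac{\ell(\zeta)}{\eps}+O(1),
\qquad \ell=e_1^\top T\hat C_1e_1\big|_{\eps=0}.$$
So $F=-\ell(\zeta)\log\eps+\tilde F$, where $\tilde F$ extends holomorphically to the
whole $\eps$-disc for $\zeta$ near $\zeta_0$. The function $Y_2F=-r^\top Ta_1$ is
holomorphic there too. Continuation around $\eps=0$ thus gives $Y_2\ell=0$. On
$\eps=0$, however, we have $a_1=e_1$ and
$$Y_2\ell=e_1^\top T(e_1r^\top+re_1^\top)e_1=e_1^\top Tr.$$
Since $T\ne0$, this cannot vanish on an open set of pairs $(e_1,r)$.
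\end{proof}

In the induction, $T$ will depend on the fibre of $C$ in an unknown way. The next
lemma uses symmetry to reduce this situation to that of a constant $T$.

\begin{lemma}\label{areas}
Assume that the architecture is complete, and let $W$ be generic. Let
$T\in\bigwedge^2\im C_1(W)$, let $\Lambda$ have distinct eigenvalues, and let
$\lambda\in\CC$. If \eqref{pot} with $\kappa=\kappa_{T,\Lambda}+\lambda\kappa_0$ has a
holomorphic solution on a neighbourhood of $W$ in its fibre of $C$, then $T=0$ and
$\lambda=0$.
\end{lemma}

\begin{proof}
Let $V^0$ be the set where $dC$ has rank $\nu$, $\g(W)=\ker dC_W$, and each $C_i$ has
$\rho_i$ distinct nonzero eigenvalues. It is nonempty, Zariski open and
$K$-invariant. For $W\in V^0$ let $\TT(W)\subseteq\mathcal P$ be the space of forms
for which \eqref{pot} is solvable near $W$ in the fibre.

Let $\g_\kappa$ be the Lie algebra on $V\times\CC$ generated by the fields
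$X_G+\kappa(X_G)\partial_t$. Then
\begin{equation}\label{crit}
\kappa\in\TT(W)\iff\partial_t\notin\g_\kappa(W,0).
\end{equation}
Indeed, $\g_\kappa$ is tangent to the graph of any solution. Conversely, under the
condition on the right, the submanifold given by \eqref{frob} is the graph of a
solution. The $\partial_t$-component of an iterated bracket is polynomial in $W$ and
linear in $\kappa$. Hence, for fixed $\kappa$, condition \eqref{crit} is Zariski closed
in $V^0$, and $\TT$ is an algebraic vector bundle over a Zariski open subset. By its
definition the condition is also open in each fibre. So $\TT$ is constant on the
connected components of the fibres of $C|_{V^0}$.

If a fixed $\kappa$ satisfies \eqref{crit} on all of $V^0$, then $\g_\kappa$ has
constant corank over $V^0$. By \eqref{frob}, system \eqref{pot} is then solvable on a
neighbourhood in $V$ of each point of $V^0$. Therefore each of the forms in Lemma
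\ref{infinity} lies outside $\TT(W)$ for generic $W$.

Put $H=\im C_1(W)$, $\rho=\rho_1$, and
$$\TT_1(W)=\{T\in\textstyle\bigwedge^2H\mid \kappa_{T,\Lambda'}\in\TT(W)
\mbox{ for all traceless }\Lambda'\}.$$
The subgroup $SO(2)\subset O(n_0)$ moves $W$ within a connected subset of its fibre.
Thus $\TT(W)$ is an $SO(2)$-submodule of $\mathcal P$. The symmetric $2\times2$
matrices have weights $0,2,-2$, and $\kappa_0$ has weight $0$. The discriminant of the
characteristic polynomial of $\Lambda$ is, up to a constant, the product of its
components of weights $\pm2$, so both are nonzero. Separating weights, we see that the
hypothesis of the lemma implies $T\in\TT_1(W)$. It suffices to prove that $\TT_1(W)=0$
for generic $W$. For then $T=0$, and $\lambda=0$ because $\kappa_0\notin\TT(W)$.

Note that $\TT_1(gW)=g_1\TT_1(W)g_1^\top$ for $g\in K$. We claim that $\TT_1(W)$ is
invariant under the reflection in one of the eigenvectors of $C_1$ in $H$, for all $W$
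in some nonempty open set. Split the architecture as $n=d+e$, where
$$d=\begin{cases}
(1,1,0,\ldots,0)&\mbox{if $L=2$ or $n_2<n_1+n_3$,}\\
(1,1,1,0,\ldots,0)&\mbox{otherwise.}
\end{cases}$$
All entries of $e$ are positive. In both cases one checks that
\begin{equation}\label{add}
\min(d_i,d_{i-1}+d_{i+1})+\min(e_i,e_{i-1}+e_{i+1})=\rho_i
\end{equation}
for every hidden layer $i$. Only $i\le3$ needs attention, and in the second case one
uses $n_1,n_3<n_2$. Let $W^0$ be the direct sum of generic real networks with widths
$d$ and $e$. Let $g\in K$ act as $-1$ on the first summand and as $1$ on the second.
Then $gW^0=W^0$, and $g_1$ is the reflection in an eigenvector of $C_1(W^0)$ with
nonzero eigenvalue. The family $\UU(W^0)$ is $g$-invariant, so it splits accordingly,
and its part in the first summand is zero. Lemma \ref{rank} for the widths $e$,
together with \eqref{add} and a generic scaling of the summands, shows that $W^0$ is
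good.

Hence $dC$ has constant rank $\nu$ near $W^0$, and $W^0$ has a complex neighbourhood
$\mathcal O$ in which the fibres of $C$ are connected manifolds. Their nonempty
intersections with $V^0$ are connected as well. Thus $\TT_1(W)$ depends only on $C(W)$
for $W\in\mathcal O\cap V^0$. Let $W\in V^0$ be close to $W^0$. After applying an element
of $K$ close to $1$, we may assume that $C_i(W)$ and $C_i(W^0)$ have the same
eigenvectors for their nonzero eigenvalues. These are eigenvectors of $g_i$, so
$C(gW)=C(W)$. It follows that $g_1\TT_1(W)g_1^\top=\TT_1(gW)=\TT_1(W)$, which proves
the claim.

Next consider the covering space whose points are networks $W$ together with an ordering
of the $\rho$ distinct nonzero eigenvalues of $C_1$. It is connected. To see this,
rescale the columns of $\Xi_1$ so that $J=I$. The diagonal matrices $\Xi_1$ whose $\rho$
diagonal entries have distinct nonzero squares form a connected set, and so we can
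permute these entries along a path. The permutation can be undone by conjugating the
upper left $\rho\times\rho$ block with a signed permutation matrix from the connected
group $SO(\rho)$, and the eigenvalues do not move during this second step. Hence every
permutation occurs as monodromy. The covering remains connected over a nonempty Zariski
open set on which $\TT_1$ is a vector bundle.

Let $v_1,\ldots,v_\rho$ be the ordered eigenvectors. By the claim and analytic
continuation on the covering, $\TT_1(W)$ is invariant under the reflection in each
$v_j$. As modules over the group generated by these reflections, the lines
$\CC\,v_j\wedge v_k$ $(j<k)$ are pairwise nonisomorphic. So $\TT_1(W)$ is a sum of some
of them. The set of pairs $\{j,k\}$ that occur is constant on the covering, and is
therefore invariant under all permutations. Consequently $\TT_1(W)$ is generically
either $0$ or $\bigwedge^2H$.

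Suppose that the latter holds, and fix any skew-symmetric $T\ne0$. Along the fibre
through $W$ the columns of $W_1$ lie in $H$, so the restriction of
$\kappa_{T,\diag(1,-1)}$ to the fibre depends only on the compression of $T$ to $H$. This
fixed form would then lie in $\TT(W)$ for generic $W$, which we have excluded.
\end{proof}

\subsection{Main result}
The following lemma will control the slow variables.

\begin{lemma}\label{slow}
Let $m\ge0$, and let $3\le k\le n$ or $k=n=2$. On pairs $(U,y)$ of matrices of sizes
$n\times m$ and $n\times k$, consider the action of $\so(n)$ on the left, the actions of
$\so(m)$ and $\so(k)$ on the right, and the fields
$$\dot U=ySy^\top U,\qquad \dot y=-UU^\top yS\qquad(S\in\so(k)).$$
The Lie algebra that they generate has generic corank at most
$\min(m,n)+\min(n,m+k)$.
\end{lemma}

\begin{proof}
Put $R=UU^\top$ and $\mu=\min(m,n)$. Rescaling $y$ multiplies the formula for $\dot U$ by
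an arbitrary nonzero constant and changes nothing else. By \eqref{semi} we may therefore
replace it by $\dot U=0$. If $k\ge3$, then $\so(k)$ equals its commutator algebra, and
brackets give the fields $\dot y=p(R)yS$ for all polynomials $p$. If $n=2$, the same
tangent vectors are already obtained from polynomials of degree at most $1$.

By \eqref{svd} the orbit of $U$ has codimension $\mu$, and we may assume that
$R=\diag(r_1,\ldots,r_\mu,0,\ldots,0)$ with distinct nonzero $r_j$. By interpolation we
can apply independent elements of $\so(k)$ to each of the first $\mu$ rows of $y$ and to
the block formed by the remaining rows. On that block $\so(n-\mu)$ also acts, without
moving $U$. Using \eqref{svd} again, we see that the corank is at most
$$\mu+\mu+\min(n-\mu,k)=\mu+\min(n,m+k).\qedhere$$
\end{proof}

Most of the work lies in the case of two inputs.

\begin{proposition}\label{two}
Every architecture with $n_0=2$ whose hidden widths are at least $2$ is complete.
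\end{proposition}

\begin{proof}
We use induction on $L$, and may assume that $L\ge3$. The proof has three parts. We
reduce the statement to a bound on the number of $\kk$-invariant first integrals, let
$W_1$ tend to infinity, and count the first integrals that can survive in the limit.

Let $W$ be generic. A skew-symmetric matrix commuting with $C_i$ annihilates the
eigenvectors in $\im C_i=\im\Xi_i$, and so it acts trivially on $W$. Hence
$\kk(W)\cap\ker dC_W=0$. Moreover, $\kk(W)$ has the dimension of the orbit of $C(W)$,
which is $\nu-\sum_i\rho_i$. If $q$ denotes the generic corank of $\g+\kk$, then that of
$\g$ is $q+\nu-\sum_i\rho_i$. It is therefore enough to prove that
\begin{equation}\label{goal}
q\le\rho_1+\cdots+\rho_{L-1}.
\end{equation}

Put $m=n_1-2$. Up to $O(n_1)$, a generic network lies in the slice $M$ given by
$$W_1=\begin{pmatrix}D\\0\end{pmatrix},\qquad W_2=(Y\ \ U),$$
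where $D\in GL(2)$, and $Y$ and $U$ have $2$ and $m$ columns. The slice is transversal to
the $O(n_1)$-orbits. Regard $W'=(Y,W_3,\ldots,W_L)$ as a network with architecture
$(2,n_2,\ldots,n_L)$. It is complete by the induction hypothesis. Denote its gradient
fields by $X'_G$ and its balancedness matrices by
$$C'=(C_2',C_3,\ldots,C_{L-1}),\qquad C'_2=W_3^\top W_3-YY^\top.$$
Set $E=A_2^\top G=X'_GY$, $\Lambda=(DD^\top)^{-1}$ and $R=UU^\top$. Take the gradient
field with coefficient matrix $GD^{-\top}$, and add to it the field of $\kk$ given by
$$\begin{pmatrix}0&Z^\top\\-Z&0\end{pmatrix}\in\so(n_1),\qquad Z=U^\top E\Lambda.$$
The sum is tangent to $M$. After substituting $\eps^{-1/2}D$ for $D$, it takes the form
$X'_G+\eps\eta_G$, where $X'_G$ fixes $D$ and $U$, and
\begin{equation}\label{drift}
\eta_G:\qquad \dot D=Y^\top ED^{-\top},\qquad \dot Y=RE\Lambda,\qquad
\dot U=-Y\Lambda E^\top U.
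\end{equation}
The field $\eta_G$ fixes $W_3,\ldots,W_L$. Also tangent to $M$ is the subalgebra
$\kk_M\subseteq\kk$ in which $\so(n_1)$ is replaced by $\so(2)\oplus\so(m)$. For
$\eps\ne0$, all these fields together generate a Lie algebra whose generic corank on $M$
is at least $q$, by \eqref{semi} and transversality. So \eqref{limit} provides, near a
generic point, $q$ first integrals
$$F=F_0+\eps F_1+\cdots$$
whose leading terms have independent differentials. They satisfy
\begin{equation}\label{orders}
X'_GF_0=0,\qquad X'_GF_1=-\eta_GF_0.
\end{equation}

By the first equation and the completeness of the shorter network,
$F_0=f(D,U,C')$ for a holomorphic function $f$. Here $C'_2$ varies in the manifold of
symmetric matrices of rank $k=\min(n_2,2+n_3)$, and $C_i$ $(i\ge3)$ in that of rank
$\rho_i$. By Lemma \ref{rank} these variables are independent.

Let $H=\im C'_2$. The columns of $Y$ and $E$ lie in $H$, so $N=Y\Lambda E^\top$ lies in
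$H\otimes H$. By \eqref{drift}, $\eta_GU=-NU$ and $\eta_GC'_2=-(NR+RN^\top)$. Thus
$$\eta_GF_0=\ell_1(Y\Lambda E^\top)+\ell_2(Y^\top E),$$
where $\ell_1(N)$, for $N\in H\otimes H$, is the derivative of $f$ in the direction
$$\dot U=-NU,\qquad\dot C'_2=-(NR+RN^\top),$$
and $\ell_2(P)$ is its derivative in the direction $\dot D=PD^{-\top}$. Fix $D$, $U$ and a
fibre of $C'$. Then $\Lambda$, $\ell_1$ and $\ell_2$ are constant. The symmetric parts of
the two arguments are $\frac12X'_G(Y\Lambda Y^\top)$ and $\frac12X'_G(Y^\top Y)$. Hence,
by \eqref{orders}, the function
$$-F_1-\tfrac12\ell_1(Y\Lambda Y^\top)-\tfrac12\ell_2(Y^\top Y)$$
solves \eqref{pot} for the shorter network, with
$\kappa=\kappa_{T,\Lambda}+\lambda\kappa_0$. Here $T\in\bigwedge^2H$ represents the
restriction of $\ell_1$ to $\bigwedge^2H$, and $\lambda=\frac12\ell_2(\sigma)$ with
$\sigma=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For generic $D$ the
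eigenvalues of $\Lambda$ are distinct. Lemma \ref{areas} now shows that $\ell_1$ vanishes
on $\bigwedge^2H$ and that $\ell_2(\sigma)=0$.

It remains to count. The functions $f$ are annihilated by $\kk_M$ and by the fields just
found. These act separately on three groups of variables.
\begin{itemize}
\item Since $\sigma D^{-\top}=D\sigma/\det D$, the variable $D$ is acted on by $\so(2)$ from
both sides. This contributes $2$ to the corank.
\item For $i\ge3$, the variable $C_i$ is acted on by conjugation. This contributes $\rho_i$.
\item Write $C'_2=yy^\top$, where $y$ has size $n_2\times k$. Then $\bigwedge^2H$ consists
of the matrices $ySy^\top$ with $S\in\so(k)$, and the direction belonging to
$N=-ySy^\top$ lifts to the field displayed in Lemma \ref{slow}. As $k\ge3$ unless
$k=n_2=2$, the pair $(U,C'_2)$ contributes at most
$$\min(m,n_2)+\min(n_2,m+k)=(\rho_1-2)+\rho_2.$$
\end{itemize}
There are $q$ independent functions $f$, so adding these contributions gives \eqref{goal}.
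\end{proof}

The passage to any number of inputs requires only linear algebra.

\begin{theorem}\label{main}
If all hidden widths are at least $2$ and $n_0n_L\ge2$, then $\g(W)=\ker dC_W$ for generic
$W$. In particular, the generic corank of $\g$ is $\nu$.
\end{theorem}

\begin{proof}
Transposition reverses the architecture, so we may assume that $n_0\ge2$. We may also
assume that $L\ge3$. Let $W$ be generic and real, and let $w_1,\ldots,w_{n_0}$ be the
columns of $W_1$. Denote by $N_{jl}$ the space of vectors in $\ker dC_W$ that move no
column of $W_1$ other than $w_j$ and $w_l$. The fields $X_G$ with $G$ supported in these
two columns are the gradient fields of a network with two inputs. Hence
$N_{jl}\subseteq\g(W)$ by Proposition \ref{two}. We show that the spaces $N_{jl}$ span
$\ker dC_W$.

Let $\delta W\in\ker dC_W$. By \eqref{witt}, $\delta\Xi_1=\Xi_1\Omega$ with
$\Omega\in\so(n_0,n_2)$. The part of $\Omega$ in $\so(n_0)$ is a sum of infinitesimal
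rotations of pairs of columns, and each of these lies in some $N_{jl}$. After subtracting
them we have $\delta w_l=W_2^\top u_l$ for certain vectors $u_l$. For $l\ge2$ let $\xi_l$
be the vector whose only components are
$$\delta w_l=W_2^\top u_l,\qquad\delta W_2=u_lw_l^\top.$$
It annihilates every $C_i$ except $C_2$, and
$$dC_2(\xi_l)=-u_l(W_2w_l)^\top-(W_2w_l)u_l^\top.$$
This matrix is orthogonal to every symmetric $S_2$ with $S_2W_2=0$. By Lemma \ref{rank},
applied to the network $(w_1,W_2,\ldots,W_L)$, there is a variation $\xi'_l$ of that
network with $dC(\xi'_l)=dC(\xi_l)$. Then $\xi_l-\xi_l'\in N_{1l}$. Finally,
$\delta W-\sum_{l\ge2}(\xi_l-\xi'_l)$ moves no column of $W_1$ except $w_1$, and so it lies
in $N_{12}$.
\end{proof}

\section{Networks of arbitrary widths}

\subsection{Preliminaries}
From now on all matrices are real and the widths are arbitrary. Cut the network at each
hidden layer of width one. We call the resulting subnetworks \emph{blocks}. For example,
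the blocks of $(3,4,1,2,2,1,5)$ have architectures $(3,4,1)$, $(1,2,2,1)$ and $(1,5)$. All
hidden widths of a block are at least $2$. A block is \emph{scalar} if its input and output
both have width one. The Lie algebra of a scalar block is spanned by a single vector field,
while Theorem \ref{main} applies to every other block.

For a block $\beta$ let
$$f(\beta)=\dim V(\beta)-\nu(\beta).$$
By Lemma \ref{rank} this is the generic dimension of $\ker dC$ for that block.

\begin{lemma}\label{scalar}
Let $\beta=(1,m_1,\ldots,m_h,1)$ be a scalar block. If $h\le1$, then $f(\beta)=1$. If
$h\ge2$, then $f(\beta)\ge h$.
\end{lemma}

\begin{proof}
The case $h=0$ is trivial, and for $h=1$ we have $f(\beta)=2m_1-(2m_1-1)$. Let $h\ge2$. If
all $m_i$ equal $2$, then $f(\beta)=4h-3h=h$. Otherwise lower a largest width $m_i$ by one,
and let $k$ be the sum of the two neighbouring widths. Then $\dim V$ decreases by $k$, and
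the $i$-th term of $\nu$ decreases by $\min(m_i,k)$. A neighbouring hidden layer $j$ has
$\rho_j=m_j$ both before and after the change, so the other terms of $\nu$ stay the same.
Hence $f$ does not increase, and the lemma follows by induction.
\end{proof}

\subsection{The Lie algebra of an arbitrary network}
We can now remove all restrictions from Theorem \ref{main}.

\begin{theorem}\label{general}
For every architecture and generic $W$, the space $\g(W)$ consists of the vectors in
$\ker dC_W$ whose component in each scalar block is a multiple of the gradient of the
product of that block. Its codimension in $V$ is
\begin{equation}\label{count}
\sum_{i=1}^{L-1}\Bigl(n_i\rho_i-\binom{\rho_i}2\Bigr)
+\sum_{\beta\ \mathrm{scalar}}\bigl(f(\beta)-1\bigr).
\end{equation}
\end{theorem}

\begin{proof}
If there is only one block, the statement is either obvious or is Theorem \ref{main}. So
let there be $p\ge2$ blocks, with products $\varphi_1,\ldots,\varphi_p$ and Lie algebras
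$\g_1,\ldots,\g_p$. Let $t_j$ be the squared Frobenius norm of the first matrix in block
$j$. We have $\tr C_i=\|W_{i+1}\|^2-\|W_i\|^2$, and $C_i=\tr C_i$ at a layer of width one.
Therefore $\ker dC_W$ consists of the tuples $(\xi_1,\ldots,\xi_p)$ in which $\xi_j$
annihilates the balancedness matrices of block $j$ and
\begin{equation}\label{clock}
dt_1(\xi_1)=\cdots=dt_p(\xi_p).
\end{equation}
We claim that $\g(W)$ consists of the tuples that satisfy \eqref{clock} and have
$\xi_j\in\g_j(W)$ for all $j$. On a generic open set these tuples form an involutive
distribution, which contains every $X_G$ by the chain rule. So it contains $\g(W)$.

For the converse, let $\mathcal D$ be the space of linear combinations of elements of $\g$
with rational functions as coefficients. It is closed under brackets. Put
$Z_j=\frac14\nabla\log\|\varphi_j\|^2$, so that $Z_jt_j=1$. Since
$\|\varphi\|=\prod_j\|\varphi_j\|$, we have
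$$Z=Z_1+\cdots+Z_p=\tfrac14\nabla\log\|\varphi\|^2\in\mathcal D.$$
Let $b$ be the projection of a constant row vector onto the orthogonal complement of the
row $\varphi_1$. The field $X_G$ with $G=\varphi_pb$ moves only the first block. There it
is a multiple, by a nonzero function, of the gradient field of that block with coefficient
$b$. Hence these fields of the first block lie in $\mathcal D$. They annihilate $t_1$, and
together with $Z_1$ they generate a Lie algebra with generic space of values $\g_1(W)$. Let
$\mathfrak i$ be the ideal that they generate in this Lie algebra. Since $Z_1t_1$ is
constant, $\mathfrak i$ annihilates $t_1$, and thus
$$\mathfrak i(W)=\g_1(W)\cap\ker dt_1.$$
As $[Z,\xi]=[Z_1,\xi]$ for $\xi\in\mathfrak i$, we have $\mathfrak i\subseteq\mathcal D$.
The last block is treated in the same way. All other blocks are scalar, and for them
$\g_j(W)\cap\ker dt_j=0$. So $\g(W)$ contains $Z(W)$ and all the spaces
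$\g_j(W)\cap\ker dt_j$. This proves the claim.

The description of $\g(W)$ now follows from Theorem \ref{main}. Comparing it with that of
$\ker dC_W$, we see that each scalar block $\beta$ lowers the dimension by $f(\beta)-1$.
Together with Lemma \ref{rank} this gives \eqref{count}.
\end{proof}

\subsection{Applications}
The gradient of the loss $\frac12\sum_s\|\varphi(W)x_s-y_s\|^2$ at $W$ is $X_G(W)$, where
$G=\sum_s(\varphi(W)x_s-y_s)x_s^\top$. For a given $W$, every matrix $G$ arises from
suitable data. Hence a $C^1$ function on an open subset of $V$ is conserved by gradient flow
for all data sets if and only if it is annihilated by every $X_G$. Such a function is called
a \emph{conservation law} \cite{MGP}. It is then conserved for every loss that depends
smoothly on $\varphi$.

We use the Chow--Rashevskii theorem in the following form \cite{J}. If a family of smooth
vector fields on a connected manifold generates a Lie algebra of corank zero everywhere,
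then any two points can be joined by finitely many trajectories of these fields, traversed
in either direction.

\begin{corollary}\label{laws}
Near a generic point, the maximal number of conservation laws with independent
differentials is given by \eqref{count}. The following statements are equivalent:
\begin{enumerate}
\item[(i)] Near a generic point, every conservation law is a function of the matrices
$W_{i+1}^\top W_{i+1}-W_iW_i^\top$.
\item[(ii)] The architecture is complete.
\item[(iii)] The sequence of widths has no segment $1,m_1,\ldots,m_h,1$ with $h\ge2$ and
all $m_i\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
Near a generic point $\g$ has constant corank, and so it defines a foliation. By the
Chow--Rashevskii theorem, the conservation laws are exactly the $C^1$ functions that are
constant on its local leaves. With Theorem \ref{general} this gives the count. The leaves
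lie in the fibres of $C$, and both (i) and (ii) say that they are open in these fibres.
Finally, (ii) holds if and only if the second sum in \eqref{count} vanishes. By Lemma
\ref{scalar} this is equivalent to (iii).
\end{proof}

For example, let $L\ge3$ and let all hidden widths be equal to $n\ge2$. If $n_0n_L\ge2$,
there are exactly $(L-1)n(n+1)/2$ independent laws, however large $n$ and $L$ may be. On the
other hand, the architecture $(1,n,n,1)$ has $n-1$ laws in addition to the balancedness
laws.

The fields $X_G$ are themselves the gradient fields of linear losses, and $-X_G=X_{-G}$. So
the same argument describes the networks that training can reach when the loss is allowed to
change.

\begin{corollary}
Assume that condition {\rm (iii)} holds, and let $W$ be generic. Then every network
sufficiently close to $W$ that has the same balancedness matrices can be reached from $W$ by
following the gradient flows of finitely many linear functions of $W_L\cdots W_1$.
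\end{corollary}

\end{document}
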